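\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{palatino}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\ve{{\varepsilon}}
\def\vr{{\varphi}}
\def\sing{\operatorname{sing}}
\def\id{\operatorname{id}}

\title[Stability of first integrals]{Stability of first integrals for local analytic fibrations with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a reduced holomorphic germ at $0\in\C^n$, with Milnor fiber $M_f$. We prove that all integrable deformations of $df$ have a holomorphic first integral {\em if, and only if, $H^1(M_f,\C)=0$}. The same condition is equivalent to the existence of a first integral for all integrable one-forms in any one of the following classes: those uniformly close to $df$; those tangent to $df$ to a sufficiently high order; those of the form $df+f\eta$. No analytic family and no quasi-homogeneity are required for these three statements. The condition holds for the irreducible hypersurfaces with normal crossings off codimension three studied by Cerveau and Sc\'ardua. It also holds if one allows tacnodes and ordinary points of prime power multiplicity as transversal singularities, and for some germs whose Milnor fiber has infinite fundamental group.
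\end{abstract}

\maketitle

\section{Introduction and main results}
\label{section:introduction}

Whether a fibration survives a small perturbation as a foliation is a question that originates in the work of Reeb. For a smooth fibration of a compact manifold, Langevin and Rosenberg (\cite{LR}), building on Thurston (\cite{Thurston}), showed that it does when the first Betti number of the fiber is zero. For singular holomorphic germs the basic result is due to Malgrange (\cite{Malgrange}): an integrable one-form whose singular set has codimension $\geq 3$ has a holomorphic first integral. Here we allow singularities in codimension two, and we determine exactly which local fibrations are stable.

\subsection{Main results}

Throughout the paper $f\colon(\C^n,0)\to(\C,0)$, $n\geq 2$, is a reduced holomorphic germ and $X_f$ is the hypersurface $(f=0)$. We write $\m\subset\mathcal O_n$ for the maximal ideal and $\Omega^1$ for the module of germs of holomorphic one-forms. The open ball in $\C^n$ and the open disc in $\C$ of radius $r$ about the origin are $B_r$ and $D_r$. The {\it Milnor fiber} of $f$ is $M_f=B_\ve\cap f^{-1}(c)$, where $0<|c|\ll\ve\ll1$.

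\begin{Definition}
Let $\omega$ be an integrable one-form, i.e., $\omega\wedge d\omega=0$. A {\it first integral} of $\omega$ is a non-constant holomorphic function $G$ with $\omega\wedge dG=0$. It is {\it strong} if $\omega=g\,dG$ with $g$ holomorphic and nowhere zero. An {\it integrable deformation} of $df$ is a family of integrable one-forms $\omega_t$, with coefficients holomorphic in $(x,t)\in(\C^n\times\C,0)$, such that $\omega_0=df$.
\end{Definition}

Cerveau and Sc\'ardua (\cite{CS1}) proved that every integrable deformation of $df$ has a first integral, provided that $n\geq3$ and that $X_f$ is irreducible with only normal crossings outside a subset of dimension $\leq n-3$. Under these hypotheses $M_f$ is simply connected (\cite{LS}). When $f$ is moreover strictly quasi-homogeneous, they deduced that integrable germs $df+f\eta$ have a first integral. Our main result is:

\begin{Theorem}
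\label{Theorem:1}
For a reduced germ $f\in\m\subset\mathcal O_n$, $n\geq2$, the following conditions are equivalent:
\begin{enumerate}
\item $H^1(M_f,\C)=0$.
\item For every integrable deformation $\omega_t$ of $df$ there is a holomorphic germ $F(x,t)$, with $F(x,0)=f(x)$, such that $F(\cdot,t)$ is a first integral of $\omega_t$ for all small $t$.
\item For every small ball $U$ about $0$ there are a number $\lambda>0$ and a neighborhood $V$ of $0$ such that every integrable holomorphic one-form $\omega$ on $U$ with $\sup_U|\omega-df|<\lambda$ has a strong first integral on $V$.
\item Every integrable germ $df+f\eta$, $\eta\in\Omega^1$, has a first integral.
\item There is $N$ such that every integrable germ $\omega$ with $\omega-df\in\m^N\Omega^1$ has a first integral.
\end{enumerate}
\end{Theorem}

That (1) implies (2) and (3) is shown in \S~\ref{section:sufficiency}. The other implications come from the following more precise alternative (see \S~\ref{section:necessity}).

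\begin{Theorem}
\label{Theorem:2}
Let $f$ be as in Theorem~\ref{Theorem:1}.
\begin{itemize}
\item[{\rm(a)}] If $H^1(M_f,\C)=0$, there is $N=N(f)$ such that every integrable germ
\[
\omega=a\,df+f\eta+\theta,\qquad a(0)\neq0,\quad \eta\in\Omega^1,\quad\theta\in\m^N\Omega^1,
\]
has a strong first integral. For $\theta=0$ it can be taken of the form $uf$ with $u$ a unit. If $f$ is strictly quasi-homogeneous of degree $d$, the condition on $\theta$ can be replaced by: $\theta$ has weight $>d$.
\item[{\rm(b)}] If $H^1(M_f,\C)\neq0$, there is $\theta\in\Omega^1$ such that, for all $N\geq1$ and all $t\in\C^*$, the germ $df+tf^N\theta$ is integrable and has no first integral.
\end{itemize}
\end{Theorem}

Here $f$ is {\it strictly quasi-homogeneous of degree $d$} if $f\circ\sigma_t=t^df$, where $\sigma_t(x)=(t^{d_1}x_1,\dots,t^{d_n}x_n)$ with positive integers $d_j$. The form $\theta$ has {\it weight $>d$} if $t^{d+1}$ divides $\sigma_t^*\theta$.

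Condition (1) can often be read off the {\it transversal singularities} of $X_f$. These are the plane curve germs cut out on a transverse two-plane at a generic point of an $(n-2)$-dimensional component of $\sing(X_f)$. Known results on the monodromy give (cf. \S~\ref{section:transversal}):

\begin{Theorem}
\label{Theorem:3}
Let $f\in\mathcal O_n$, $n\geq3$, be irreducible. Assume that no monodromy eigenvalue of a transversal singularity has order divisible by two distinct primes. Then $f$ satisfies the five conditions of Theorem~\ref{Theorem:1}. If $f$ is strictly quasi-homogeneous of degree $d$, it suffices to assume this for the eigenvalues which are $d$-th roots of unity.
\end{Theorem}

The situation of \cite{CS1} is the one where all transversal singularities are nodes, so that the only eigenvalue is $1$.

\begin{Remark}
We compare these statements with earlier work.
\begin{enumerate}
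\item The proof in \cite{CS1} expands $\omega_t$ in powers of $t$, and simple connectivity enters only through the vanishing of periods. Thus (1)$\Rightarrow$(2) is within the reach of that method. Our main contributions are the converse and properties (3), (4), (5), where there is no parameter in which to expand.
\item A germ whose first non-zero jet is $dP$, with $P$ homogeneous and irreducible, was known to have a first integral if $P$ has normal crossings off codimension three (\cite{CM}, \cite[Theorem B]{CS2}), or if $\deg P$ is a prime power (Cerveau--Loray \cite{CL}; see \cite{LMS} for related results). Both cases are contained in Theorems~\ref{Theorem:2}(a) and~\ref{Theorem:3}.
\item Le\'on and Sc\'ardua have recently obtained a projective counterpart of \cite{CL}, using the first cohomology of the Milnor fiber of a homogeneous polynomial and a homogeneous version of equation \eqref{eq:twisted} below (\cite{LS1}). They have also given formal normal forms for deformations of non-resonant logarithmic forms (\cite{LS2}).
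\item The gluing argument of \S~\ref{section:cech} is Thurston's (\cite{Thurston,LR}), in \v Cech form. What we add is an estimate which is uniform as the Milnor ball shrinks, and the passage across the singular fiber. The use of Hartogs' phenomenon to extend first integrals is classical (\cite{MM}).
\end{enumerate}
\end{Remark}

\section{Germs whose Milnor fiber has first Betti number zero}
\label{section:sufficiency}

We begin with some standard facts (\cite{Milnor}, \cite[Chapters 3 and 4]{Dimca1}). For $0<\delta\ll\ve\ll1$ the {\it Milnor tube} $B_\ve\cap\{0<|f|<\delta\}$ is a fiber bundle over the punctured disc, with fiber $M_f$, and its fiber homotopy type does not change when $\ve$ and $\delta$ decrease. The fiber has the homotopy type of a finite complex, and it is connected because $f$ is reduced. The first homology group of the tube is $\Z^k$, where $k$ is the number of irreducible components of $X_f$. If $\Phi$ denotes the monodromy, the Wang sequence therefore gives
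\begin{equation}
\label{eq:wang}
\operatorname{coker}\big(\Phi-\id\colon H_1(M_f,\Z)\to H_1(M_f,\Z)\big)\simeq\Z^{k-1}.
\end{equation}
{\em In the rest of this section we assume $H^1(M_f,\C)=0$.} By \eqref{eq:wang}, $f$ is irreducible.

By {\it subanalytic} we mean globally subanalytic; all analytic maps are restricted to relatively compact domains. We use two properties of such sets (\cite{DM}). The first is Hardt's triviality theorem: a continuous subanalytic map is topologically trivial over each piece of a finite subanalytic partition of its target. In particular, a subanalytic family of sets contains finitely many topological types. The second is that a positive subanalytic function of $\ve>0$ is larger than some power $\ve^K$ for all small $\ve$.

\begin{Lemma}
\label{Lemma:power}
Let $Z_{\ve,c}$ be a subanalytic family of sets, with $\ve>0$ and $c\in\C^*$ (or $c>0$). Suppose that, for each small $\ve$, the set $Z_{\ve,c}$ has a given topological property for all small enough $c$. Then there is $K$ such that it has this property whenever $\ve$ is small and $0<|c|\leq\ve^K$.
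\end{Lemma}

\begin{proof}
By Hardt's theorem the set of parameters where the property holds is subanalytic. Hence the supremum of the $\delta\leq1$ such that it holds for $0<|c|<\delta$ is a positive subanalytic function of $\ve$.
\end{proof}

For a constant $A\geq3$ and a holomorphic one-form $\omega$ on $B_{A\ve}$, we measure the distance from $\omega$ to $df$ by
\begin{equation}
\label{eq:kappa}
\kappa=\kappa(\omega,\ve,\delta)=\frac{\ve\log(1/\delta)}{\delta}\,
\sup\big\{|\omega-df|(x):\ |x|<A\ve,\ |f(x)|<A\delta\big\}.
\end{equation}
The letter $C$ denotes constants that may change from line to line. They depend on $f$, but never on $\ve$, $\delta$, $c$ or $\omega$. Our key lemma produces a first integral around a non-singular fiber:

\begin{Lemma}
\label{Lemma:key}
There are constants $A\geq3$, $\rho\in(0,1/2)$, $\kappa_0>0$ and $K_0\geq 1$, depending only on $f$, with the following property. Let $\ve$ be small, let $0<|c|=\delta\leq\ve^{K_0}$, and let $\omega$ be integrable on $B_{A\ve}$ with $\kappa\leq\kappa_0$. Then $\omega$ has no zeros on
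\[
T_c=\{x\in B_\ve:\ |f(x)-c|<\rho\delta\},
\]
and it has a first integral $h_c$ on $T_c$, without critical points, such that $|h_c-f|\leq C\kappa\delta$. If $\omega$ depends holomorphically on parameters, so does $h_c$.
\end{Lemma}

We postpone its proof to \S~\ref{section:cech}, and show now how to cross the singular fiber.

\begin{Proposition}
\label{Proposition:main}
There are $K\in\mathbb N$ and $\kappa_0>0$ such that, for each small $\ve$ and for $\delta=\ve^K$, the following holds on some neighborhood $V$ of $0$. Every integrable $\omega$ on $B_{A\ve}$ with $\kappa\leq\kappa_0$ has a strong first integral $G$ on $V$ with $|G-f|\leq C\kappa\delta$. If $\omega$ depends holomorphically on parameters, so does $G$.
\end{Proposition}

We shall decrease $\kappa_0$ finitely many times without mention. Two elementary facts are used here and in \S~\ref{section:cech}:
\begin{itemize}
\item[(E.1)] Let $\vr$ be holomorphic on a disc of radius $R$, with $|\vr-\id|\leq C\kappa R$, and let $\kappa$ be small. On a concentric disc whose radius is a fixed fraction of $R$, the map $\vr$ is injective, $|\vr'-1|\leq C\kappa$, and $\vr^{-1}$ is defined and satisfies $|\vr^{-1}-\id|\leq C\kappa R$ (Cauchy and Rouch\'e).
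\item[(E.2)] A holomorphic function on an embedded disc transverse to a non-singular foliation has a unique germ of extension along the disc which is constant on the plaques.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{Proposition:main}]
Let $m$ be the multiplicity of $f$. Choose unitary coordinates $x=(x',y)\in\C^{n-1}\times\C$ such that $f(0,y)$ has order $m$. By the preparation theorem, for $|y|<r_0$ and small $(x',s)$,
\[
f(x)-s=\text{unit}\cdot P(x',s,y),\qquad P=y^m+\sum_{j=1}^{m}p_j(x',s)\,y^{m-j},
\]
and all roots of $P$ lie in $D_{r_0}$. Since $p_j=O(|x'|^j+|s|)$, these roots are $O(|x'|+|s|^{1/m})$. So there is $b_0>0$ such that, if $K>m$ and $\ve$ is small,
\[
W:=\{|x'|<b_0\ve,\ |y|<r_0,\ |f|<3\delta\}\subset B_\ve .
\]
Put $B'=\{|x'|<b_0\ve\}$. The map $(x',f)\colon W\to B'\times D_{3\delta}$ is an $m$-sheeted covering, branched over the zeros of the discriminant $R(x',s)$ of $P$. As $f$ is reduced, $R(x',0)\not\equiv0$.

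Because $f$ is irreducible, the set
\[
Y^*_\ve=\{x\in X_f:\ x'\in B',\ |y|<r_0,\ R(x',0)\neq0\}
\]
is connected. Hardt's theorem for the function $|R(x',0)|$ shows that $Y_\ve^*$ retracts onto $Y^*_\ve\cap\{|R(x',0)|\geq\tau\}$ for all small $\tau>0$. By Lemma~\ref{Lemma:power} there is an exponent $\mu$ such that
\[
Y_0=Y^*_\ve\cap\{|R(x',0)|\geq\ve^\mu\}
\]
is non-empty and connected for all small $\ve$. Using Lemma~\ref{Lemma:power} again, we fix $K>\max(m,\mu,K_0)$ such that the fibers $B_\ve\cap f^{-1}(s)$, $0<|s|<3\delta$, are connected for small $\ve$.

Let $Y=Y^*_\ve\cap\{|R(x',0)|>\ve^\mu/2\}$, a complex manifold containing $Y_0$. We have $R(x',s)-R(x',0)=O(|s|)$ and $K>\mu$. Hence, for small $\ve$, the covering is unbranched over $\{x'(p)\}\times D_{3\delta}$ for all $p\in Y$. We obtain embedded discs $\Sigma_p\colon D_{3\delta}\to W$, depending holomorphically on $p\in Y$, with
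\[
\Sigma_p(0)=p,\qquad x'(\Sigma_p(s))=x'(p),\qquad f(\Sigma_p(s))=s.
\]
Cauchy's inequality gives $|\Sigma_p'|\leq\ve/\delta$ on $D_{2\delta}$, so that $|\Sigma_p^*\omega-ds|\leq\kappa/\log(1/\delta)<1$ there. Thus $\omega$ has no zeros on $\Sigma_p(D_{2\delta})$, and this disc is transverse to the foliation. Fix $p_0\in Y_0$, and put $\Sigma=\Sigma_{p_0}$ and $x_0'=x'(p_0)$. Let
\[
\mathcal A=\{s\in\C:\ \big||s|-\delta\big|<\rho\delta/2\},\qquad T=B_\ve\cap f^{-1}(\mathcal A).
\]

\begin{Claim}
The form $\omega$ has a first integral $G$ on $T$, without critical points, such that $G\circ\Sigma=\id$ on $\mathcal A$ and $|G-f|\leq C\kappa\delta$.
\end{Claim}

\begin{proof}
For $|c|=\delta$ let $T_c'=\{x\in B_\ve:|f(x)-c|<\rho\delta/2\}$. These sets cover $T$. By Lemma~\ref{Lemma:key} and (E.1), the function $G_c=(h_c\circ\Sigma)^{-1}\circ h_c$ is defined on $T_c'$ and has the required properties there. A non-empty intersection $T'_c\cap T'_{c'}$ is connected, since $f$ is an open map with connected fibers from it onto a convex set. It meets the image of $\Sigma$, where $G_c=G_{c'}$. By (E.2) and the identity theorem, $G_c=G_{c'}$ on $T'_c\cap T'_{c'}$.
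\end{proof}

\begin{Claim}
The function $G$ extends holomorphically to the neighborhood of the origin $V=\{x\in W:|f(x)|<(1+\rho/2)\delta\}$.
\end{Claim}

\begin{proof}
The integrals
\[
I_k(p)=\oint_{|s|=\delta}G(\Sigma_p(s))\,s^k\,ds,\qquad k\geq0,
\]
are holomorphic on $Y$. By (E.2) there is a first integral $G_0$ near $\Sigma(\overline{D_\delta})$ with $G_0\circ\Sigma=\id$, and $G_0=G$ near $\Sigma(\partial D_\delta)$. Hence all the $I_k$ vanish near $p_0$, and therefore on the component of $Y$ containing $Y_0$. Now $Y_0$ contains all the $m$ points of $X_f\cap W$ over $x_0'$. So, for $x'$ near $x_0'$, the function $G$ extends holomorphically across each of the $m$ discs lying over $x'$.

By Weierstrass division by $P$, on $T\cap W$ we can write uniquely
\[
G=\sum_{j=0}^{m-1}a_j(x',f)\,y^j,\qquad a_j\in\mathcal O(B'\times\mathcal A).
\]
For $x'$ near $x'_0$, the $a_j(x',s)$ are obtained from the values of $G$ on the $m$ discs by inverting a Vandermonde matrix, which is holomorphic and invertible for $s\in D_{3\delta}$. Thus the coefficients of the negative powers of $s$ in the Laurent series of $a_j$ vanish near $x_0'$, and hence on all of $B'$. The $a_j$ therefore extend to $B'\times D_{(1+\rho/2)\delta}$.
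\end{proof}

For fixed $x'\in B'$, the set $\{y\in D_{r_0}:|f(x',y)|\leq\delta\}$ is compact and its boundary lies in $T$. By the maximum principle, the relations $\omega\wedge dG=0$ and $|G-f|\leq C\kappa\delta$ hold on all of $V$.

Let $Z\subset V$ be the union of the zero sets of $\omega$ and $dG$. It does not meet $T$, so $Z\subset\{|f|\leq\delta\}$, and the projection $Z\to B'$ is proper with finite fibers. Moreover $Z$ has no point over $x_0'$. Indeed, such a point would lie on one of the discs $\Sigma_p(\overline{D_\delta})$, where $\omega\neq0$ and where $(G\circ\Sigma_p)'\neq0$ by (E.1). Hence $\dim Z\leq n-2$. On $V\setminus Z$ we have $\omega=g\,dG$ with $g$ holomorphic and nowhere zero. Both $g$ and $1/g$ extend across $Z$, so $G$ is a strong first integral.

Finally, $V$ and $\Sigma$ do not depend on $\omega$, and $G$ was obtained from the $h_c$ by inversion, composition and Cauchy integrals. This gives the holomorphic dependence on parameters.
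\end{proof}

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)} and {\rm(1)$\Rightarrow$(3)} in Theorem~\ref{Theorem:1}]
Given $U$, fix a small $\ve$ with $\overline{B_{A\ve}}\subset U$ and put $\delta=\ve^K$. Then $\kappa$ is at most a fixed multiple of $\sup_U|\omega-df|$, and Proposition~\ref{Proposition:main} gives (3). Applied to an integrable deformation $\omega_t$, for small $t$, it gives a holomorphic function $F(x,t)=G_t(x)$. For $t=0$ we have $\kappa=0$, so $F(x,0)=f(x)$.
\end{proof}

\section{Necessity of the condition, proof of Theorem~\ref{Theorem:2}}
\label{section:necessity}

In this section $f$ is any reduced germ. We first describe the possible first integrals of the forms $df+f\eta$.

\begin{Lemma}
\label{Lemma:unit}
If $\omega=df+f\eta$ has a first integral, then $\omega=g\,d(uf)$ for some units $g,u$.
\end{Lemma}

\begin{proof}
As in \cite[\S~4]{CS1}, a curve $\gamma\colon(\C,0)\to(\C^n,0)$ with $\gamma^*\omega=0$ must lie in $X_f$. Otherwise $d(f\circ\gamma)/(f\circ\gamma)=-\gamma^*\eta$, where the left side has a pole and the right side does not. It follows that the zero set of $\omega$ is contained in $X_f$. So it equals $\sing(X_f)$ and has codimension $\geq2$.

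Let $G$ be a first integral with $G(0)=0$. The components of $(G=0)$ are invariant, so they lie in $X_f$ for the same reason. Thus $G=v\prod f_i^{k_i}$, where $f=\prod f_i$ is the irreducible decomposition, $v$ is a unit, and the $k_i\geq0$ are not all zero. The holomorphic form $f\,dG/G$ is proportional to $\omega$, whose zeros have codimension $\geq2$. Hence $f\,dG/G=H\omega$ with $H\in\mathcal O_n$. Modulo $f_i$ this reads $k_i\,df=H\,df$. Therefore $H=k_i$ on $(f_i=0)$, and all the $k_i$ are equal to $k=H(0)\geq1$. Writing $v=u^k$ we get $G=(uf)^k$ and $k\,d(uf)=uH\omega$.
\end{proof}

Next we recall Grothendieck's comparison theorem (\cite[Theorem 2]{Grothendieck}). Let $Z$ be a reduced complex space and $z$ a holomorphic function on $Z$ such that $Z^*=(z\neq0)$ is smooth and dense. Then the de Rham complex of meromorphic forms with poles on $(z=0)$ computes $Rj_*\C$, where $j\colon Z^*\to Z$ is the inclusion. We apply this to $Z=(z^q=f)\subset\C^{n+1}$ and decompose under the action of the $q$-th roots of unity. The result is that, for $\alpha\in\mathbb Q$, the complex of germs
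\[
\Big(\Omega^\bullet[1/f],\ d-\alpha\frac{df}{f}\wedge\Big)
\]
computes the cohomology of the Milnor tube with coefficients in the local system $\C f^\alpha$.

\begin{Lemma}
\label{Lemma:twisted}
If $H^1(M_f,\C)\neq0$, there are $\alpha\in\mathbb Q$ and $\theta\in\Omega^1$ such that
\begin{equation}
\label{eq:twisted}
d\theta=\alpha\,\frac{df}{f}\wedge\theta,
\end{equation}
and such that $\theta$ is not exact on any fiber of any sufficiently small Milnor tube.
\end{Lemma}

\begin{proof}
The monodromy eigenvalues of $R^1f_*\C$ are roots of unity, by the monodromy theorem. So for some $\alpha\in\mathbb Q$ the local system $R^1f_*(\C f^\alpha)=R^1f_*\C\otimes\C s^\alpha$ has a non-zero section over the punctured disc. The punctured disc has no cohomology in degree two. By the Leray spectral sequence, this section comes from a class of degree one on the tube, with coefficients in $\C f^\alpha$. The class is non-zero on every fiber, and this remains so on smaller tubes. By the comparison theorem it is represented by some $\theta\in\Omega^1[1/f]$ satisfying \eqref{eq:twisted}. Replacing $(\theta,\alpha)$ by $(f^k\theta,\alpha+k)$ with $k$ large, we make $\theta$ holomorphic.
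\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:2}]
(a) Dividing by $a$, we may assume $a=1$. Take $N=K$, the exponent of Proposition~\ref{Proposition:main}, and $\delta=\ve^K$. On the set $\{|x|<A\ve,\ |f|<A\delta\}$ we have $|f\eta+\theta|\leq C_\omega\delta$, with $C_\omega$ independent of $\ve$. Hence
\[
\kappa\leq C_\omega K\,\ve\log(1/\ve)\longrightarrow0\qquad(\ve\to0),
\]
and the proposition applies for small $\ve$. The assertion for $\theta=0$ follows from Lemma~\ref{Lemma:unit}.

If $f$ is strictly quasi-homogeneous and $\theta$ has weight $>d$, we rescale as in \cite{CS1}. The forms $t^{-d}\sigma_t^*\omega$ tend to $df$ uniformly on a fixed ball as $t\to0$. By (1)$\Rightarrow$(3) they have a strong first integral for small $t\ne0$, and so does $\omega$.

(b) Take $\theta$ and $\alpha$ from Lemma~\ref{Lemma:twisted}. Put $\omega=df+tf^N\theta$ and $\beta=\alpha+N$. Then
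\[
d\omega=\beta\,\frac{df}{f}\wedge\omega,
\]
so $\omega$ is integrable. Suppose that it has a first integral. By Lemma~\ref{Lemma:unit}, $\omega=g\,dG$ with $G=uf$ and $g,u$ units. The last equation becomes
\[
dg\wedge dG=-\beta g\,\frac{du}{u}\wedge dG,\qquad\text{i.e.,}\qquad d(gu^\beta)\wedge dG=0 .
\]
Since $G$ is reduced, every germ constant on its fibers is a holomorphic function of $G$ (the factorization theorem of \cite{MM}). So $gu^\beta=\vr(G)$ with $\vr\in\mathcal O_1$. On a small ball, $u$ takes its values in a disc $\Delta$ that does not contain $0$. On the fiber $(f=c)$ in this ball, for small $c\neq0$, we get
\[
tc^N\theta=\omega=c\,\vr(cu)\,u^{-\beta}\,du .
\]
The right side is the pull-back of a holomorphic one-form on $\Delta$, so it is exact. For $t\neq0$ this contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Theorem:1}]
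By Theorem~\ref{Theorem:2}(a), condition (1) implies (4) and (5). If (1) fails, the forms $df+tf^N\theta$ of Theorem~\ref{Theorem:2}(b) contradict each of (2), (3), (4) and (5).
\end{proof}

\section{The case of non-nodal transversal singularities}
\label{section:transversal}

The next proof combines an argument of Zariski (\cite{Zariski}) with a consequence of the perversity of vanishing cycles (see \cite{DS}).

\begin{proof}[Proof of Theorem~\ref{Theorem:3}]
Suppose that $H^1(M_f,\C)\neq0$, and let the root of unity $\lambda$ be an eigenvalue of the monodromy on this space. If $f$ is strictly quasi-homogeneous, the monodromy is induced by $\sigma_t$ with $t=e^{2\pi i/d}$, so $\lambda^d=1$.

Since $f$ is irreducible, \eqref{eq:wang} shows that $\Phi-\id$ is surjective on $H_1(M_f,\Z)$. So the characteristic polynomial $\Delta\in\Z[t]$ of $\Phi$ satisfies $\Delta(1)=\pm1$. The cyclotomic polynomial of order $p^k$, with $p$ prime and $k\geq1$, takes the value $p$ at $1$, so it cannot divide $\Delta$. Neither can $t-1$. Thus the order of $\lambda$ is divisible by two distinct primes.

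By hypothesis, $\lambda$ is then not an eigenvalue of any transversal singularity. Let $\mathcal P$ be the generalized $\lambda$-eigenspace of the perverse sheaf of vanishing cycles of $f$ (\cite[\S\S~4.2 and 5.2]{Dimca2}). It is perverse, and
\[
\mathcal H^{j-n+1}(\mathcal P)_x=\widetilde H^j(M_{f,x},\C)_\lambda ,
\]
where $M_{f,x}$ is the Milnor fiber at $x\in X_f$. Outside a subset of dimension $\leq n-3$, the Milnor fibration at $x$ is, up to homotopy, that of a smooth germ or of a transversal singularity. So the support of $\mathcal P$ has dimension $\leq n-3$. A perverse sheaf supported in dimension $\leq s$ has $\mathcal H^i=0$ for $i<-s$. Hence $H^1(M_f,\C)_\lambda=\mathcal H^{2-n}(\mathcal P)_0=0$, a contradiction.
\end{proof}

\subsection{Conclusions and examples}
The eigenvalues of an ordinary $m$-fold point are $m$-th roots of unity, and those of $y^2=x^{2^k}$, $k\geq1$, are $2^k$-th roots of unity. We conclude:

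\begin{Proposition}
Let $f\in\mathcal O_n$, $n\geq3$, be irreducible. Assume that each transversal singularity is an ordinary point of prime power multiplicity, or is of type $y^2=x^{2^k}$. Then every integrable deformation of $df$ has a first integral, and every integrable germ $df+f\eta$ equals $g\,d(uf)$ for some units $g,u$.
\end{Proposition}

\begin{Example}
Let $m$ be a prime power and let $f=x^m-zy^m+h$, with $h\in(x,y)^{m+1}\mathcal O_3$ arbitrary. The germ $f$ is irreducible, because its initial form for the $(x,y)$-adic filtration is irreducible in $\C\{z\}[x,y]$. The equations $f_x=f_z=0$ show that its singular set is the $z$-axis. The transversal singularity is an ordinary $m$-fold point, so the proposition applies.
\end{Example}

\begin{Example}
Let $f$ be the discriminant of $y^k+x_1y^{k-2}+\dots+x_{k-1}$, $k\geq3$. Here cusps occur as transversal singularities, and $\pi_1(M_f)$ is the commutator subgroup of the braid group on $k$ strands. This infinite group is perfect for $k\geq5$, and its abelianization is $\Z^2$ for $k=3,4$ (\cite{GL}). So all integrable deformations of $df$ have a first integral if, and only if, $k\geq5$.
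\end{Example}

\begin{Example}
Let $f(x,y,z)$ define a plane sextic whose singularities are six ordinary cusps. By Zariski's classical computation (see \cite[Chapter 6]{Dimca1}), $\dim H^1(M_f,\C)$ is $2$ if the cusps lie on a conic and $0$ otherwise, and both cases occur. So the degree and the transversal singularities alone do not decide whether first integrals persist.
\end{Example}

\section{Some \v Cech cohomology}
\label{section:cech}

It remains to prove Lemma~\ref{Lemma:key}. We cover $T_c$ by a bounded number of open sets on which $\omega$ has first integrals close to $\log(f/c)$, and then we glue these.

\subsection{Logarithmic coordinates}
By Hironaka's theorem there are a neighborhood $U$ of $0$, a manifold $Z$ and a proper holomorphic map $\pi\colon Z\to U$, biholomorphic over $U\setminus X_f$, such that the ideal $f\m\,\mathcal O_Z$ is locally generated by a monomial. The same then holds for its factors $f\mathcal O_Z$ and $\m\mathcal O_Z$. We identify $U\setminus X_f$ with its preimage. Each point of $\pi^{-1}(0)$ is the center of a chart $z$, defined near the closed polydisc of radius $10$, on which
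\[
f=\gamma z^a=\gamma z_1^{a_1}\cdots z_k^{a_k},\qquad C_1^{-1}|x|\leq|z^b|\leq C_1|x| .
\]
Here $\gamma\in\C^*$, $k\geq1$, $a_1,\dots,a_k\geq1$, and the monomial $z^b$ involves only $z_1,\dots,z_k$. We fix finitely many such charts whose open unit polydiscs cover $\pi^{-1}(0)$. They also cover $\pi^{-1}(B_\ve)$ for small $\ve$. In each chart we use the {\it logarithmic coordinates} $w$ given by
\[
z_j=e^{w_j}\quad(j\leq k),\qquad z_j=w_j\quad(j>k).
\]

Each chart carries the vector field $\xi=a_1^{-1}z_1\,\partial/\partial z_1$, which satisfies $\xi(f)=f$. It is tangent to every component of $\pi^{-1}(X_f)$. Therefore its components in the logarithmic coordinates of any of the charts extend holomorphically across $\pi^{-1}(X_f)$. Hence, on the intersection of the two closed polydiscs of radius $10$, its norm in those coordinates is bounded by a constant $C_2\geq1$. We put $r=1/(10C_2)$ and choose $\rho\in(0,1/2)$ such that
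\[
|\log\zeta|<r/10\qquad\text{for }|\zeta-1|<\rho .
\]
This fixes the sets $T_c$. On $T_c$ we have the function $L=\log(f/c)$, with $|L|<r/10$.

For fixed small $\ve$ and small $c$, the set $T_c$ is homeomorphic to the product of $M_f$ and a disc. By Lemma~\ref{Lemma:power} there is $K_0\geq1$ such that, for small $\ve$ and $0<|c|=\delta\leq\ve^{K_0}$,
\begin{equation}
\label{eq:tube}
T_c\ \text{is connected and}\ H^1(T_c,\C)=0 .
\end{equation}

For each chart and each $\vartheta\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}^k$, let $S$ be the convex open set in $w$-space defined by
\[
\operatorname{Re}w_j<0,\ \ |\operatorname{Im}w_j-\vartheta_j|<1\ \ (j\leq k),\qquad|w_j|<1\ \ (j>k),\qquad|e^{b\cdot w}|<C_1\ve .
\]
The map $w\mapsto x$ is injective on the Euclidean $2$-neighborhood of $S$, and we identify subsets of this neighborhood with their images. The sets $S$ cover $B_\ve\setminus X_f$.

Let $V_1,V_2,\dots$ be the connected components of all the sets $T_c\cap S$. The sets $T_c\cap S$ and $T_c\cap S\cap S'$ form subanalytic families with parameters $(\ve,c)$. By Hardt's theorem, {\em the number of the $V_i$, and the total number of components of all the $V_i\cap V_j$, are at most some $q$ independent of $\ve$ and $c$.}

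On $V_i\subset S$ we have $L=a\cdot w-\ell$, where $\ell$ is a determination of $\log(c/\gamma)$. We extend $L$ to $w$-space by this formula and put $Q_i=S\cap\{|L|<1/10\}$. This is a convex set containing $V_i$. Let $Q_i^t$ be its Euclidean $t$-neighborhood. There is $A\geq3$, depending only on the charts, such that
\begin{equation}
\label{eq:bounds}
|x|<A\ve,\qquad\delta/A<|f|<A\delta\qquad\text{on }Q_i^2 .
\end{equation}
This is the constant $A$ in \eqref{eq:kappa}. On $Q_i$ we have $\operatorname{Re}w_j<0$ for $j\leq k$ and $\sum a_j\operatorname{Re}w_j\geq\log\delta-C$. Consequently
\begin{equation}
\label{eq:diam}
\operatorname{diam}Q_i^2\leq C\log(1/\delta).
\end{equation}

\begin{Lemma}
\label{Lemma:local}
If $\kappa$ is small, then $\omega$ has no zeros on $Q_i^{1/4}$, and it has there a first integral $g_i$ without critical points such that $|g_i-L|\leq C\kappa$.
\end{Lemma}

\begin{proof}
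By \eqref{eq:bounds} and Cauchy's inequality, $|\partial x/\partial w|\leq C\ve$ on $Q_i^1$. So, in the coordinates $w$,
\[
\frac\omega f=dL+\frac{\omega-df}{f},\qquad\Big|\frac{\omega-df}{f}\Big|\leq\frac{C\kappa}{\log(1/\delta)}\quad\text{on }Q_i^1 .
\]
Choose affine unitary coordinates $(v,u)\in\C^{n-1}\times\C$ in $w$-space with $L=|a|u$, where $|a|\geq1$ is the Euclidean norm. On $Q_i^1$ the foliation is non-singular and is given by
\[
du=H(v,u)\cdot dv,\qquad|H|\leq C\kappa/\log(1/\delta).
\]
Fix $(v_0,u_0)\in Q_i$. If $(v,u)\in Q_i^{1/4}$, then $|u-u_0|<\frac1{10}+\frac14+\frac1{10}<\frac12$. By convexity, the segment from $(v,u)$ to $(v_0,u)$ lies in $Q_i^{1/2}$. We lift the segment $[v,v_0]$ to the leaf through $(v,u)$ by solving the above differential equation. By \eqref{eq:diam}, the coordinate $u$ changes by at most $C\kappa<1/2$ along the lift. So the lift stays in $Q_i^1$, and ends at a point $(v_0,u_1)$ with $|u_1-u|\leq C\kappa$.

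Put $g_i(v,u)=|a|u_1$. This function is holomorphic. Since $\omega$ is integrable, near any given point the map $(v,u)\mapsto u_1$ is the holonomy map, along a path in a leaf, to the transversal $(v=v_0)$. So $g_i$ is a submersion, constant on the plaques.
\end{proof}

\subsection{Gluing the local first integrals}
Let $e$ be a component of $V_i\cap V_j$; the ordered pair $(i,j)$ is regarded as part of the data of $e$. Pick $p\in e$, and let $\xi$ be the vector field of the chart of $V_i$. For $s\in D_r$ let $\sigma(s)$ be the image of $p$ by the flow of $\xi$ at time $s-L(p)$. This time has modulus less than $2r$, and $2rC_2<1/4$. So the disc $\sigma$ stays in both $Q_i^{1/4}$ and $Q_j^{1/4}$. Since $\xi(L)=1$, we have $L\circ\sigma=\id$ in both.

By Lemma~\ref{Lemma:local} and (E.1), the disc $\sigma$ is transverse to the foliation at $p$, and
\[
\vr_e=(g_i\circ\sigma)\circ(g_j\circ\sigma)^{-1}
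\]
is defined on $D_{3r/4}$, with $|\vr_e-\id|\leq C\kappa$. Note that $g_j(V_j)\subset D_{r/8}$. By (E.2) we have $g_i=\vr_e\circ g_j$ near $p$, and hence on all of $e$.

Consider the graph with one vertex for each $V_i$ and one edge for each component of $V_i\cap V_j$, $i<j$. It is connected by \eqref{eq:tube}. Choose a maximal tree, rooted at $V_1$. Put $\psi_1=\id$, and $\psi_j=\psi_i\circ\vr_e$ whenever $e\subset V_i\cap V_j$ is an edge of the tree leading from $i$ away from the root. Each $\psi_i$ is a composition of at most $q$ maps. By (E.1) the functions
\[
\hat g_i=\psi_i\circ g_i\colon V_i\to D_{r/4},\qquad
\chi_e=\psi_i\circ\vr_e\circ\psi_j^{-1}\colon D_{r/2}\to\C
\]
are well defined, for every $i$ and every component $e\subset V_i\cap V_j$. They satisfy $|\hat g_i-L|\leq C\kappa$ and
\begin{equation}
\label{eq:chi}
\hat g_i=\chi_e\circ\hat g_j\ \text{ on }e,\qquad|\chi_e-\id|+|\chi_e'-1|\leq C\kappa\ \text{ on }D_{r/2}.
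\end{equation}
Moreover $\chi_e=\id$ on the edges of the tree.

\begin{Claim}
\label{Claim:thurston}
If $\kappa$ is small, then $\chi_e=\id$ for every $e$.
\end{Claim}

\begin{proof}
A \v Cech one-cochain of the cover $\{V_i\}$ with values in the constant sheaf $\C$ assigns a number $\nu(e)$ to each $e$. Its coboundary has the values
\[
(\partial\nu)(e,e',e'')=\nu(e)+\nu(e')-\nu(e''),
\]
for components $e\subset V_i\cap V_j$, $e'\subset V_j\cap V_l$, $e''\subset V_i\cap V_l$ with a common point. The first \v Cech cohomology group of any open cover injects into $H^1(T_c,\C)$, which is zero by \eqref{eq:tube}. As the $V_i$ are connected, every cocycle is thus of the form $\nu(e)=b_j-b_i$ with constants $b_i$. If it vanishes on the tree, the $b_i$ are all equal. So $\partial$ is injective on the space of cochains vanishing on the tree.

The matrix of $\partial$ on this space has at most $q$ columns, at most $q^3$ rows, and entries in $\{-1,0,1,2\}$. There are only finitely many such matrices. Hence there is $C_3$, depending only on $q$, such that in the maximum norm
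\begin{equation}
\label{eq:inverse}
\|\nu\|\leq C_3\|\partial\nu\|\qquad\text{for all $\nu$ vanishing on the tree.}
\end{equation}

Now fix $s\in D_{r/4}$ and take $\nu(e)=\chi_e(s)-s$. This cochain vanishes on the tree. If $e,e',e''$ have a common point, \eqref{eq:chi} gives $\chi_{e''}=\chi_e\circ\chi_{e'}$ on a non-empty open subset of $D_{r/4}$, and hence on all of $D_{r/4}$. Therefore
\[
\nu(e'')-\nu(e)-\nu(e')=(\chi_e-\id)\big(s+\nu(e')\big)-(\chi_e-\id)(s).
\]
By \eqref{eq:chi} the right side has modulus at most $C\kappa|\nu(e')|$. Together with \eqref{eq:inverse} this gives $\|\nu\|\leq C_3C\kappa\|\nu\|$. So $\nu=0$ as soon as $C_3C\kappa<1$. Since $s\in D_{r/4}$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:key}]
By Lemma~\ref{Lemma:local}, $\omega$ has no zeros on $T_c$. By Claim~\ref{Claim:thurston} the $\hat g_i$ glue to a first integral $\hat g$ on $T_c$, without critical points, with $|\hat g-\log(f/c)|\leq C\kappa$. Then $h_c=c\exp\hat g$ satisfies $|h_c-f|\leq C\kappa\delta$. All the smallness conditions imposed on $\kappa$ involve only the charts and $q$, so $\kappa_0$ depends only on $f$.

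The cover, the points $(v_0,u_0)$, the discs $\sigma$ and the tree do not depend on $\omega$. The function $h_c$ is obtained from them by solving holomorphic differential equations, by inversion and by composition. So it depends holomorphically on any parameters on which $\omega$ does.
\end{proof}

\end{document}
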